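\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Open Question}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Heights of Models of $ZF$ and the Failure of the Keisler--Morley Theorem without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The theorem of Keisler and Morley that models of countable cofinality have End Elementary Extensions is commonly quoted for ZF. We show that it is false for ZF. If ZF is consistent, it has a model of countable cofinality and size $\aleph_2$ with no End Elementary Extension, and $\aleph_2$ is optimal. Transitive counterexamples exist at every countable height at which ZF has a transitive model. Assuming that $0^\sharp$ exists, we also determine the heights at which all transitive models of ZF have End Elementary Extensions: they are exactly the weakly compact cardinals.
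\end{abstract}

\section{Introduction.}

A model $N$ of set theory {\bf end extends} a submodel $M$ if no element of $M$ acquires new members in $N$. As in Villaveces [Vi 96], an `eee' of $M$ is a proper end extension which is elementary, and $\E_M$ is the class of eees of $M$. We write $cof(M)$ for the cofinality of the ordinals of $M$, and $o(M)$ for their order type when $M$ is transitive. Call $\theta$ a {\bf height} if $\theta=o(M)$ for some transitive $M\models ZF$, that is, if $L_\theta\models ZF$.

Behind the Height Problem of [Vi 96] lies the following question.

\begin{question}\label{q}
For which heights $\theta$ does every transitive model of height $\theta$ have an eee?
\end{question}

\noindent Two sufficient conditions are classical.

\begin{theorem}[Keisler, Morley {[KeMo 68]}]\label{km}
Every model $M$ of ZFC with $cof(M)=\omega$ has an eee.
\end{theorem}

\begin{theorem}[Keisler, Silver {[KeSi 70]}]\label{ks}
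For weakly compact $\theta$, every structure $(V_\theta,\in,S)$ has an eee.
\end{theorem}

\noindent
Villaveces noted that, by Theorem \ref{ks}, all transitive models of weakly compact height have eees. He showed by forcing that every other inaccessible can be the height of a model of ZFC with no well-founded eee. Further models without eees are built in [Kau 83], [En 84] and [En 24]. All these examples have uncountable cofinality.

Theorem \ref{km} is often stated for ZF; see [En 24, \S1], [En 26, Theorem 4.2] and [Ch 25, Theorem 26]. For countable models of ZF it follows from the Omitting Types Theorem. Our first main result refutes the general statement, and the second answers Question \ref{q} for models of ZF.

\head{Theorem \ref{failure}:} {\it For every countable height $\theta$ there is a transitive $M\models ZF$ with $o(M)=\theta$, $|M|=\aleph_2$ and $\E_M=\emptyset$. If ZF is merely consistent, there is $M\models ZF$ with $cof(M)=\omega$, $|M|=\aleph_2$ and $\E_M=\emptyset$.}

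\head{Theorem \ref{sharp}:} {\it Suppose that $0^\sharp$ exists, and let $\theta$ be a height. Every transitive model of ZF of height $\theta$ has an eee if and only if $\theta$ is a weakly compact cardinal.}

\medskip\noindent
There are no counterexamples of countable cofinality and size below $\aleph_2$ (Theorem \ref{small}). We also answer Question \ref{q} for ZF under $V=L$. Our constructions rely on the failure of choice, so they do not address the Open Question of [Vi 96], which concerns models of ZFC.

The codings of [Vi 96] make an obstruction, such as an Aronszajn tree, definable in the model. A cofinal $\omega$-sequence can never be made definable. We therefore code obstructions by the {\it true cardinalities} of certain sets, which the model cannot read. The model also contains `certificates' for a sequence of combinatorial problems, and from outside every certificate can be turned into a solution. An eee would contain a certificate for a problem which has no solution.

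Several ingredients are borrowed. The combinatorics of certificates goes back to the free set theorem of Kuratowski and Sierpi\'nski [Ku 51]. Their closest relative is the theory of Laskowski and Shelah [LaSh 93], which has dense isolated types but no atomic model over a set of size $\aleph_2$. We put structures inside models of ZF in the manner of Jech and Sochor (see [Jec 73]). Making such models large by means of finitely mutually generic sets, and sets of these, is an idea of H. Friedman [Fr 75].

We work in ZFC, and cardinalities are computed in $V$ unless we say otherwise. An eee of a model of ZF does not enlarge any of its sets $V_\alpha$. So it is a {\it rank extension}: the new elements have rank above all the old ordinals.

\section{Small Models.}

The next proof adapts the standard construction of atomic models for theories of size $\aleph_1$.

\begin{theorem}\label{small}
If $M\models ZF$, $cof(M)=\omega$ and $|M|\le\aleph_1$, then $\E_M\ne\emptyset$.
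\end{theorem}

\head{Proof:} Fix an increasing cofinal sequence of ordinals $\alpha_n$ of $M$, a list $\varphi_i(x,u)$ of all formulas in two variables, and an $\aleph_2$-saturated ${\mathfrak C}\succ M$. Call $A\subseteq{\mathfrak C}$ {\it good} if $M$ contains every element which is definable from $M\cup A$ and is a member of an element of $M$. Put
$$T_n(x)=\{(i,u): i<n,\ u\in V_{\alpha_n},\ \varphi_i(x,u)\}.$$

If $T_n(a)\in M$ for all $n$, then $\{a\}$ is good. For let $d\in m\in M$ be the unique $y$ with $\varphi_i(a,(p,y))$, where $p\in M$. When $n$ is large, $d$ is the unique $y$ with $(i,(p,y))\in T_n(a)$, and so $d\in M$.

Each $T_n$ takes its values in a set. By Replacement there are definable unbounded classes of ordinals $Y_0\supseteq Y_1\supseteq\cdots$ of $M$ with $T_n$ constant on $Y_n$. Saturation gives an $a$ which lies in all $Y_n$ and above all $\alpha_n$. Then $\{a\}$ is good and $a\notin M$.

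Now let $A=\{a_k:k<\omega\}$ be good, and let $\psi_0(y)$ be a formula over $M\cup A$ with a solution. List the pairs $(k,n)$ in type $\omega$. Given $\psi_j$ and the $j$th pair, the set
$$\{T_n(\langle a_0,\dots,a_k,y\rangle):\psi_j(y)\}$$
is nonempty, and belongs to $M$ because $A$ is good. Pick a member $m\in M$ of it, and let $\psi_{j+1}$ be $\psi_j\wedge T_n(\langle a_0,\dots,a_k,y\rangle)=m$. If $y$ satisfies all the $\psi_j$, then $A\cup\{y\}$ is good.

Starting from $\{a\}$, we repeat this step $\omega_1$ times. As $|M|\le\aleph_1$, we can reach a good $A$ such that $M\cup A$ passes the Tarski--Vaught test. This is an eee of $M$. \done

\head{Remark:} Keisler and Morley also obtain eees of arbitrarily large size. For ZF this part fails even for countable models, as an easy consequence of a theorem of Morris (see [Kar 20]). He proved it consistent with ZF that every nonzero ordinal is an image of ${\cal P}(X)$ for some countable union $X$ of countable sets. In an eee of a countable model of this theory, each such $X$ is really countable. Hence every ordinal has at most $2^{\aleph_0}$ predecessors.

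\section{A Coding which the Model cannot Read.}

A {\bf problem} is a triple $P=(U,D,\Gamma)$, where $U$ is a nonempty set of variables, $D$ is a set of values, and $\Gamma$ is a set of nonempty finite partial functions from $U$ to $D$, called {\it forbidden}. A {\bf solution} is a function $c:U\to D$ which includes no forbidden function.

Fix a set $Z$. Suppose we have a set $X$, maps $\pi:X\to Z$ and $v:X\to U$, and a value $f(x,y)=f(y,x)\in D$ whenever $v(x)=v(y)$ and $\pi(x)\neq\pi(y)$. A {\it column} is a nonempty finite $s\subseteq X$ on which $v$ is one-to-one and $\pi$ has a constant value $\pi(s)$. Columns $s,s'$ are {\it parallel} if $v[s]=v[s']$ and $\pi(s)\ne\pi(s')$. For these we define a function on $v[s]$ by
$$f(s,s')=\{(v(x),f(x,y)):x\in s,\ y\in s',\ v(x)=v(y)\}.$$
Suppose also that each parallel pair is assigned a finite set $F(s,s')=F(s',s)\subseteq Z$. Three pairwise parallel columns $s_0,s_1,s_2$ are {\it free} if $\pi(s_i)\notin F(s_j,s_k)$ whenever $\{i,j,k\}=\{0,1,2\}$.

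\begin{definition}
$(X,\pi,v,f,F)$ is a {\bf partial certificate} for $P$ over $Z$ if every free triple satisfies
$$f(s_0,s_1)=f(s_0,s_2)=f(s_1,s_2)\notin\Gamma.$$
It is a {\bf certificate} if in addition $(\pi,v)$ maps $X$ onto $Z\times U$.
\end{definition}

\begin{lemma}\label{decode}
If $|Z|\ge\aleph_2$ and $P$ has a certificate over $Z$, then $P$ has a solution.
\end{lemma}

\head{Proof:} Given $g:Z\to[Z]^{\le\omega}$, call distinct $z,z'$ {\it $g$-free} if $z\notin g(z')$ and $z'\notin g(z)$. We use the following fact.
\begin{description}
\item[$(*)$] If $Y,Y'\subseteq Z$ are disjoint, $|Y|\ge\aleph_1$ and $|Y'|\ge\aleph_2$, then some pair in $Y\times Y'$ is $g$-free.
\end{description}
To see this, shrink $Y$ to size $\aleph_1$, pick $z'\in Y'\setminus\bigcup g[Y]$, and then pick $z\in Y\setminus g(z')$.

Choose a point $x(z,u)\in X$ over each $(z,u)\in Z\times U$. For a nonempty finite $w\subseteq U$, the columns $\{x(z,u):u\in w\}$ are pairwise parallel. Write $f_w(z,z')$ and $F_w(z,z')$ for the values of $f$ and $F$ on them.

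\head{Claim:} There are $c_w\notin\Gamma$ and $g_w:Z\to[Z]^{\le\omega}$ such that $f_w(z,z')=c_w$ for all $g_w$-free pairs.

\medskip\noindent
Fix a countably infinite $J\subseteq Z$; `almost all $j$' will mean all $j\in J$ outside a finite set. Let
$$g(z)=J\cup\bigcup\{F_w(j,z):j\in J\setminus\{z\}\}.$$
If $z,z'$ are $g$-free and $j\in J\setminus F_w(z,z')$, then the columns over $j,z,z'$ are free. So
\begin{equation}\label{limit}
f_w(j,z)=f_w(j,z')=f_w(z,z')\notin\Gamma\quad\mbox{for almost all }j.
\end{equation}
Call $z,z'\in Z\setminus J$ equivalent if $f_w(j,z)=f_w(j,z')$ for almost all $j$. By (\ref{limit}) and $(*)$, the set $Z\setminus J$ cannot be split into two uncountable unions of equivalence classes. Hence some class $Y$ is co-countable. Let $c_w$ be the value of $f_w$ on one $g$-free pair from $Y$. By (\ref{limit}), $c_w\notin\Gamma$ and all $g$-free pairs from $Y$ have this value. So $g_w(z)=g(z)\cup(Z\setminus Y)$ proves the Claim.

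If $w\subseteq w'$, take a pair which is free for both $g_w$ and $g_{w'}$. It shows that $c_w\subseteq c_{w'}$. Thus $\bigcup_wc_w$ is a solution. \done

In the other direction, a solution gives a certificate which realizes every possible finite pattern. These patterns therefore carry no information about the solution used.

\begin{lemma}\label{encode}
Suppose that $P$ has a solution, $Z$ is infinite and $\nu\ge|Z|+|U|+|D|$. Then $P$ has a certificate $X$ over $Z$ of size $\nu$, partitioned into {\bf blocks} of size $\nu$, with the following property. If $u\subseteq X$ is finite and $u\cup\{x\}$ is a partial certificate extending $u$ by one point, then all the points of some block are copies of $x$ over $u$.
\end{lemma}

\head{Proof:} Let $c$ be a solution. We build $X$ in $\omega$ rounds, starting from $\emptyset$. In each round we add a block of $\nu$ points for every finite set $u$ of points from earlier rounds and every isomorphism type of one-point extension of $u$. For $x$ in this block put $u_x=u$, and give $u_x\cup\{x\}$ the structure of that extension. The extensions of $\emptyset$ make $(\pi,v)$ onto. Well-order $X$ so that earlier rounds come first.

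It remains to define the other values of $f$ and $F$. If $y$ precedes $x$, $y\notin u_x$ and $f(x,y)$ has to be defined, put $f(x,y)=c(v(x))$. For a column $s$ let $R(s)=\bigcup_{x\in s}\pi[u_x]$. Call a parallel pair $s,s'$ {\it prescribed} if $s\cup s'\subseteq u_x\cup\{x\}$, where $x$ is the last point of $s\cup s'$. For all other parallel pairs put
$$F(s,s')=R(s)\cup R(s').$$
Call $s,s'$ {\it linked} if $\pi(s)\in R(s')$ or $\pi(s')\in R(s)$. Prescribed pairs are linked, and unlinked pairs have $f(s,s')\subseteq c$.

Let $s_0,s_1,s_2$ be free, with last point $x\in s_0$. If both pairs containing $s_0$ are prescribed, the triple lies in the partial certificate $u_x\cup\{x\}$, and we are done. So assume that $s_0,s_2$ is not prescribed. Then neither is $s_0,s_1$, since otherwise $\pi(s_1)\in R(s_0)\subseteq F(s_0,s_2)$.

Now $R(s_i)\subseteq F(s_0,s_i)$ for $i=1,2$. By freeness $s_1,s_2$ are unlinked, hence not prescribed. Therefore $R(s_i)\subseteq F(s_i,s_j)$ for all $i\neq j$, and by freeness no two of the columns are linked. So all three values of $f$ equal $c\rs v[s_0]$, which is not forbidden. \done

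\section{Building Models of a Given Height.}

Throughout this section $\theta$ is a height.

\subsection{Cohen sets over $L_\theta$.}

For a successor cardinal $\kappa$ of $L_\theta$, let $\Add(\kappa)$ be the forcing of partial functions from $\kappa$ to $2$ of size $<\kappa$, computed in $L_\theta$. We identify its generic filters with subsets of $\kappa$. Call $\theta$ {\bf fertile} if for all sufficiently large such $\kappa$ there is, in $V$, an $\Add(\kappa)$-generic set over $L_\theta$. The constructions in the next lemma are standard; for (c) compare [Fr 00].

\begin{lemma}\label{fertile}
The height $\theta$ is fertile if {\rm(a)} $\theta\le\omega_1$, or {\rm(b)} $\theta$ is not a cardinal of $L$, or {\rm(c)} $0^\sharp$ exists.
\end{lemma}

\head{Proof:} Let ${\cal D}\in L_\theta$ be the set of dense open subsets of $\Add(\kappa)$ in $L_\theta$. In case (a), $\cal D$ is countable.

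In the other cases we write $\cal D$ as the union of a chain ${\cal H}\subseteq L_\theta$, well-ordered by inclusion, whose members have size $<\kappa$ in $L_\theta$ and whose proper initial segments belong to $L_\theta$. This suffices. For $H\in\cal H$, let $q_H$ be the $<_L$-least condition which lies in all members of $H$ and extends all earlier $q_{H'}$. The recursion up to $H$ takes place in $L_\theta$ and has length $<\kappa$, so $q_H$ exists by closure. These conditions generate a generic filter.

(b) Let $\beta\ge\theta$ be least such that $J_{\beta+1}$ contains a bounded subset of $\theta$ not in $L_\theta$. By [Jen 72], a suitable reduct of $J_\beta$ is an amenable structure $(J_\eta,A)$, with $L_\theta\subseteq J_\eta\subseteq J_\beta$, over which a partial map from some $\rho<\theta$ onto $J_\eta$ is $\Sigma_1$-definable with parameters. Write its graph as $\exists y\,\psi(i,x,y)$, with $\psi$ bounded. Take $\kappa>\rho$. For the levels $S_\gamma$, $\gamma<\omega\eta$, of Jensen's auxiliary hierarchy, let $H_\gamma$ be the range of the function
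$$\{(i,x)\in\rho\times{\cal D}:\exists y\in S_\gamma\ \psi(i,x,y)\}.$$
These functions and the sets $\{H_{\gamma'}:\gamma'<\gamma\}$ belong to $J_\eta$, by amenability. By the choice of $\beta$, an element of $J_\eta$ which is a subset of an element of $L_\theta$ belongs to $L_\theta$. So the $H_\gamma$ form the required chain.

(c) By (b) we may assume that $\theta$ is a cardinal of $L$. Let $\kappa=(\nu^+)^L$, and let $i_0<i_1<\cdots$ be the first $\omega$ Silver indiscernibles above $\nu$. Let $H_n$ be the intersection of $\cal D$ with the Skolem hull of $(\nu+1)\cup\{i_0,\dots,i_{n-1}\}$ in $L_{i_n}$. It has size at most $\nu$ in $L$, hence in $L_\theta$. The $H_n$ increase, and they cover $\cal D$ by remarkability. \done

Suppose that $\theta$ is fertile, and let $\chi$ be an uncountable cardinal with $\chi<\theta$ or $\chi=\aleph_1$. Fix a large $\rho<\theta$, with $\rho\geq\chi$ if $\chi<\theta$, and put
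$$\kappa_\delta=(\aleph_{\rho+\delta+1})^{L_\theta}\qquad(\delta<\theta).$$
For each $\delta$ there is a family of $\chi+|\delta|$ subsets of $\kappa_\delta$, any finitely many of which are mutually $\Add(\kappa_\delta)$-generic over $L_\theta$. If $\chi<\theta$, split one generic set into $\kappa_\delta$ pieces. Otherwise $\theta\le\omega_1$, and we choose $\aleph_1$ sets one after another, meeting countably many dense sets each time.

The {\bf class} of a member $g$ of such a family is
$$[g]=\{g\mathbin\triangle a: a\in L_\theta\mbox{ is a bounded subset of }\kappa_\delta\}.$$
Every condition is satisfied by some member of $[g]$. We say that these sets have {\it level} $\delta$.

Given one such family on each level, finitely many sets from distinct classes are always mutually generic. This follows by downward induction on their levels: the product for the levels above $\delta$ is ${<}\kappa_{\delta+1}$-closed, so it adds no subsets to the product for level $\delta$, which has size $\kappa_\delta$. Easton's Lemma then gives:
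\begin{description}
\item[(E)] In the extension of $L_\theta$ by finitely many such sets, every subset of $\kappa_\delta$ is constructible from those of level $\le\delta$, and every bounded subset of $\kappa_\delta$ from those of level $<\delta$.
\end{description}

\subsection{Layered structures.}

A {\bf layered structure} $\A$ has pairwise disjoint sets $C_\delta,X_\delta$ $(\delta<\theta)$, whose elements are the {\it points of level} $\delta$. For each $\delta$ it has a relation $E_\delta\subseteq C_\delta\times X_\delta$ and a partial function $h_\delta$ on pairs of finite subsets of $X_\delta$. The values of $h_\delta$, called {\it labels}, are built by forming finite sets and tuples from ordinals below $\kappa_\delta$ and points of level $<\delta$. Both are tagged and treated as urelements.

A set of points is {\it closed} if it contains every point occurring in a label of a pair of its own subsets. Every finite set lies in a finite closed set: close it off from the top level down. A {\bf type} is a finite layered structure whose points of level $\delta$ belong to $\{\delta\}\times\omega$. Types are elements of $L_\theta$. A type $t'$ {\it extends} $t$ if $t$ is a closed substructure of $t'$. An {\it embedding} is an isomorphism onto a closed subset.

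\begin{definition}
$\A$ is {\bf homogeneous} if the class $K$ of types which embed in $\A$ is definable over $L_\theta$ with parameters, and whenever $t'\in K$ extends $t$, every embedding of $t$ in $\A$ extends to one of $t'$.

$\A$ is {\bf concrete} if each $C_\delta$ is the set of classes of a finitely mutually generic family of level $\delta$, each $X_\delta$ consists of nonempty subsets of $C_\delta$, and $E_\delta$ is membership.
\end{definition}

For concrete $\A$, put $\A_\alpha=\langle C_\delta,X_\delta,h_\delta:\delta<\alpha\rangle$. Let $M_\alpha$ be the $\theta$th level of the constructible hierarchy over the transitive closure of $\{\A_\alpha\}$.

\begin{theorem}\label{plant}
If $\A$ is concrete and homogeneous, then $M=\bigcup_{\alpha<\theta}M_\alpha$ is a transitive model of ZF of height $\theta$. Every set of ordinals in $M$ belongs to the extension of $L_\theta$ by finitely many members of the classes.
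\end{theorem}

\head{Proof:} A {\it configuration} of type $t$ is a map $\sigma$ obtained from an embedding of $t$ in $\A$ by replacing each class in its range by one of its members. Let $Q_t$ be the product with one factor $\Add(\kappa_\delta)$ for each $C$-point $(\delta,n)$ of $t$. Then $\sigma$ determines a filter $G_\sigma\subseteq Q_t$ which is generic over $L_\theta$.

`Below $\alpha$' means that all points have level $<\alpha$, and $\rs\alpha$ denotes restriction to such points. We have two facts.
\begin{description}
\item[(i)] If $\sigma$ has type $t$, $t'\in K$ extends $t$, $q'\in Q_{t'}$ and $q'\rs t\in G_\sigma$, then some $\sigma'\supseteq\sigma$ of type $t'$ has $q'\in G_{\sigma'}$.
\item[(ii)] If $\sigma'\supseteq\sigma\rs\alpha$ is below $\alpha$, then $\sigma\cup\sigma'$ is a configuration, and its type is the union of the two types.
\end{description}
For (i), use homogeneity and choose suitable members of the new classes. Fact (ii) holds because the arguments of $E_\delta$ and $h_\delta$ all have the same level.

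\head{Step 1: the models $M_\alpha$.} Let ${\mathbb P}_\alpha\in L_\theta$ consist of the pairs $(t,q)$ with $t\in K$ below $\alpha$ and $q\in Q_t$, ordered by extension in both coordinates. Force over $V$ with the configurations below $\alpha$, ordered by extension, and let $H$ be generic. Put
$$G=\{(t,q):q\in G_\sigma\mbox{ for some }\sigma\in H\mbox{ of type }t\}.$$
This filter is ${\mathbb P}_\alpha$-generic over $L_\theta$. Indeed, let $D\in L_\theta$ be dense and let $\sigma$ have type $t$. The conditions $q'\rs t$, for $(t',q')\in D$ with $t'$ extending $t$, are dense in $Q_t$. So one of them is in $G_\sigma$, and (i) applies.

By density, $H$ enumerates all the points of level $<\alpha$. Hence $\A_\alpha$ can be read off from $G$: it is the value of a canonical name $\dot\A_\alpha$. Likewise the member of $H$ of type $t$, if there is one, is the value of a canonical name $\dot\sigma_t$. Thus $M_\alpha$ is the inner model $L(\A_\alpha)$ of $L_\theta[G]$, and so it is a model of ZF of height $\theta$.

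Moreover, let $\sigma$ of type $t$ be below $\alpha$, and let $p\in L_\theta$. Then
\begin{description}
\item[(iii)] $M_\alpha\models\varphi(\A_\alpha,\sigma,p)$ if and only if some $(t',q')\in{\mathbb P}_\alpha$, with $t'$ extending $t$ and $q'\rs t\in G_\sigma$, forces that $L(\dot\A_\alpha)\models\varphi(\dot\A_\alpha,\dot\sigma_t,\check p)$.
\end{description}
From left to right, take $H\ni\sigma$ and use the Truth Lemma. From right to left, take $H\ni\sigma'$, where $\sigma'$ is given by (i). None of these conclusions mentions $H$, so they hold in $V$.

\head{Step 2: truth in $M$.} A {\it term} is a triple $\tau=(\alpha,t,\xi)$, where $\alpha,\xi<\theta$ and $t\in K$ is below $\alpha$. It {\it applies} to the types extending $t$ and to their configurations $\sigma$. Its value $\tau^\sigma$ is the $\xi$th set in the canonical enumeration of the sets which are ordinal definable in $M_\alpha$ from $\A_\alpha$ and $\sigma\rs t$. We also allow a constant term for each element of $L_\theta$.

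Every element of $M_\alpha$ is ordinal definable there from $\A_\alpha$ and finitely many elements of its transitive closure. Also, the members of a class are ordinal definable from one another. With (ii), this gives:
\begin{description}
\item[(iv)] For every $y\in M_\alpha$ and every $\sigma$, there are a term $\tau=(\alpha,t,\xi)$ and a configuration $\sigma'\supseteq\sigma$, whose new points have level $<\alpha$, such that $y=\tau^{\sigma'}$.
\end{description}
Expand $M$ by the binary predicate `$y\in M_\beta$'.

\head{Claim:} For each formula $\varphi$ of the expanded language there is a class $\varphi^*$, definable over $L_\theta$, such that for all $\sigma$ of type $t$ and all terms $\vec\tau$ applying to $t$,
$$M\models\varphi(\vec\tau^{\,\sigma})\iff(t,q,\vec\tau)\in\varphi^*\mbox{ for some }q\in G_\sigma.$$

\noindent
For atomic $\varphi$, let $\alpha$ be least above the levels of $t$ and the first coordinates of the terms. The statement is expressible in $M_\alpha$ from $\A_\alpha$, $\sigma$ and $\vec\tau$. This is because $M_\beta=L(\A_\beta)^{M_\alpha}$ for $\beta<\alpha$, while $M_\beta\supseteq M_\alpha$ for $\beta\ge\alpha$. Now use (iii), which is uniform in $\alpha$.

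For a disjunction take the union of the two classes. Put $(t,q,\vec\tau)$ in $(\neg\varphi)^*$ if $q$ is incompatible with every $q'$ such that $(t,q',\vec\tau)\in\varphi^*$. This works because $G_\sigma$ is generic. Put $(t,q,\vec\tau)$ in $(\exists y\,\varphi)^*$ if there is $(t',q',\tau,\vec\tau)\in\varphi^*$ such that $t'\in K$ extends $t$, $\tau$ applies to $t'$, and $q'\rs t=q$. This works by (i) and (iv). The Claim is proved.

In particular, if $\tau^\sigma$ is a set of ordinals, then it belongs to $L_\theta[G_\sigma]$. This is the last assertion of the theorem.

\head{Step 3: the axioms.} Since $M$ is an increasing union of transitive models of ZF, only Separation, Collection and Power Set need proof.

The model $M_\alpha$ can define $L_\theta$, the configurations below $\alpha$ and the values of the terms $(\alpha,t,\xi)$. So by the Claim and (iv), any relation defined over the expanded $M$ with parameters from $M_\alpha$ has a restriction to $M_\alpha$ which is definable over $M_\alpha$. Separation follows.

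For Collection, suppose that $M\models\forall u\in a\,\exists y\,\varphi(u,y,p)$, with $a,p\in M_\alpha$. Send $u\in a$ to the least $\beta$ such that $M_\beta$ contains a witness $y$ of rank $<\beta$. This function is definable over $M_\alpha$, so it is bounded by some $\beta<\theta$. Then $V_\beta\cap M_\beta\in M$ contains witnesses for all $u\in a$.

For Power Set, let $a\in M_\alpha$. By Replacement in $M_\alpha$ there is $\beta$, with $\alpha<\beta<\theta$, such that $\xi<\beta$ whenever a term $(\alpha,t,\xi)$ has a value in $a$. We show that every $b\subseteq a$ in $M$ belongs to $M_\beta$.

Write $b=\tau_0^{\sigma_0}$, with $\sigma_0$ of type $t_0$, and let $G^+$ be the part of $G_{\sigma_0}$ on the levels $\ge\beta$. Consider the triples $(t,q,\tau)$ such that $t\in K$ is below $\beta$ and extends $t_0\rs\beta$, $q\in Q_t$, and $\tau=(\alpha,s,\xi)$ applies to $t$, with $\xi<\beta$. In $L_\theta$ there are at most $\aleph_{\rho+\beta}<\kappa_\beta$ of them. Let $Y$ be the set of those for which
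$$(t\cup t_0,\ q\cup q^+,\ \tau,\tau_0)\in(y_0\in y_1)^*\quad\mbox{for some }q^+\in G^+.$$
Then $Y\in L_\theta[G^+]$. The forcing for $G^+$ is ${<}\kappa_\beta$-closed, so $Y\in L_\theta$. By (ii), (iv) and the Claim, $b$ is the set of all $\tau^\sigma$ such that $\sigma\supseteq\sigma_0\rs\beta$ has some type $t$, and $(t,q,\tau)\in Y$ for some $q\in G_\sigma$. So $b\in M_\beta$. \done

\section{Models with no Eees.}

\begin{theorem}\label{main}
Let $\theta$ be a fertile height which is not a weakly compact cardinal. Then there is a transitive $M\models ZF$ with $o(M)=\theta$, $|M|=\aleph_2+|\theta|$ and $\E_M=\emptyset$.
\end{theorem}

\noindent
The proof takes up this section. A reader interested only in countable heights needs just Case 1 below, where $\mu=0$ and the set $B$ is empty.

\subsection{The obstruction.}

Using G\"odel's pairing function, fix an absolutely definable list $\langle e_\xi:\xi<\theta\rangle$ in which every finite partial function from $\theta$ to $\theta$ occurs cofinally often. Suppose we are given $\mu<\theta$, a set $Z$, sets $r_z\subseteq\mu$ for $z\in Z$, and $S\subseteq\theta$. A pair $(z,c)$, with $z\in Z$ and $c:\theta\to\theta$, is {\it correct up to} $\delta$ if
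\begin{itemize}
\item $c(\eta)\le\eta$ for all $\eta$, and $c(\eta)\ne0$ for $\eta\in r_z$;
\item $e_\xi\not\subseteq c$ for all $\xi\in S\cap\delta$.
\end{itemize}

\begin{lemma}\label{obstruction}
These data can be chosen so that for each $\delta<\theta$ some pair is correct up to $\delta$, but no pair is correct up to $\theta$. Moreover, either $\mu=0$ and $|Z|=\aleph_2$, or $\mu$ is an uncountable cardinal and $|Z|=\theta\le2^\mu$.
\end{lemma}

\head{Proof:} There are three cases. In the first two, $\mu=0$ and $Z$ is any set of size $\aleph_2$.
\begin{description}
\item[1)] $\lambda=cof(\theta)<\theta$. For each $k\le\lambda$ choose one $\xi_k$ with $e_{\xi_k}=\{(\lambda,k)\}$, in such a way that $S=\{\xi_k:k\le\lambda\}$ is unbounded. Then $S$ excludes every value of $c(\lambda)$, and no $S\cap\delta$ does.

\item[2)] $\theta$ is regular and there is a $\theta$-Aronszajn tree. For $\alpha<\theta$ choose distinct $\eta_\alpha<\theta$ and maps $n_\alpha$ from $\eta_\alpha+1$ onto the $\alpha$th level of the tree. Put $\xi\in S$ if $e_\xi=\{(\eta_\alpha,k),(\eta_\beta,l)\}$, where $n_\alpha(k)$ and $n_\beta(l)$ are incomparable. The predecessors of a high enough node give a pair correct up to $\delta$. A pair correct up to $\theta$ would give a cofinal branch.

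\item[3)] $\theta$ is regular and has the tree property. Then $\theta>\omega_1$ and $\theta$ is not inaccessible, so $\theta\le2^\mu$ for some uncountable cardinal $\mu<\theta$. Let $Z=\theta\setminus\mu$, and choose $r_z\subseteq\mu\setminus\{0\}$ pairwise incomparable under inclusion. Put $\xi\in S$ if, for some $y\in Z$, either $e_\xi=\{(y,\eta)\}$ with $\eta\notin r_y$, or $e_\xi=\{(y,\eta),(\eta,k)\}$ with $\eta\in r_y$ and $k\ne0$.

If $(z,c)$ were correct up to $\theta$, we would have $c(z)\in r_z$ and $c(c(z))=0$, which is not allowed. Given $\delta<\theta$, pick $z\in Z$ outside the domains of the $e_\xi$, $\xi<\delta$. Let $c\rs\mu$ be the characteristic function of $r_z$, let $c(z)=0$, and let $c(y)\in r_y\setminus r_z$ for the other $y\in Z$. This pair is correct up to $\delta$. \hfill$\Box$
\end{description}

Let $B$ be the disjoint union of sets $B_{z,\eta}$, for $z\in Z$ and $\eta<\mu$, where $B_{z,\eta}$ has size $\mu^+$ if $\eta\in r_z$ and size $\mu$ otherwise.

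For infinite $\delta\ge\mu$ and a sequence of sets $\vec I=\langle I_\xi:\xi<\delta\rangle$, we define a problem $P(\delta,\vec I\,)$. Its variables, kept disjoint, are a symbol $*$, the ordinals $\eta<\delta$, the elements $b\in B$, and the pairs $(\xi,i)$ with $i\in I_\xi$. Its set of values is the disjoint union of $Z$ and $\delta$. A finite partial function is forbidden if it already violates one of these requirements:
\begin{description}
\item[(P1)] $c(*)\in Z$, $c(\eta)\le\eta$, $c(b)<\mu$ and $c(\xi,i)<\omega$.
\item[(P2)] If $e_\xi\subseteq c$, then $c$ is one-to-one on $\{\xi\}\times I_\xi$.
\item[(P3)] If $c(*)=z$, $\eta<\mu$ and $c(\eta)=0$, then $c$ is one-to-one on $B_{z,\eta}$.
\end{description}
This definition can be made in ZF from $Z$, $\mu$ and the partition of $B$. It mentions neither $S$ nor the $r_z$.

\subsection{The structure.}

Let $\chi=\aleph_1+\mu$, and take the $\kappa_\delta$ as in Section 4.1. Write $\bar\xi$ for the ordinal $2+2\cdot\xi$. Choose sets of classes $C_\delta$ such that
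$$|C_{\bar\xi}|=\aleph_0\ \mbox{ if }\xi\notin S,\qquad|C_\delta|=\chi+|\delta|\ \mbox{ on all other levels.}$$
This is where $S$ is coded. We define the sets $X_\delta$ by recursion, each with a partition into blocks.
\begin{itemize}
\item $X_0=Z$. It has no labels and is a single block.
\item $X_1=B$, with blocks $B_{z,\eta}$ and labels $h_1(\{b\},\emptyset)=(z,\eta)$ for $b\in B_{z,\eta}$.
\item For infinite $\delta\ge\mu$, let $P_\delta=P(\delta,\langle C_{\bar\xi}:\xi<\delta\rangle)$. A pair correct up to $\delta$ gives a solution of $P_\delta$, since the sets on which (P2) and (P3) then ask for injections are small enough. Let $X_{\bar\delta+1}$ be the certificate for $P_\delta$ from Lemma \ref{encode}, with $\nu=|Z|+|\delta|$. The label of $(\{x\},\emptyset)$ is $(\pi(x),v(x))$, and the label of a parallel pair $(s,s')$ is $(f(s,s'),F(s,s'))$.
\item All other $X_\delta$ are empty.
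\end{itemize}

On every level, $|X_\delta|\le2^{|C_\delta|}$ and each block has size at least $|C_\delta|$. By Hausdorff's theorem we may replace the elements of $X_\delta$, as soon as it is defined, by an independent family of subsets of $C_\delta$. Thus every membership pattern on finitely many of them is realized by infinitely many classes. Finite changes to the sets preserve this. Make such changes so that every finite partial function from $C_\delta$ to $2$ is included in the characteristic functions of infinitely many members of each block. We obtain a concrete layered structure $\A$, and we keep the names $Z$ and $B$ for $X_0$ and $X_1$.

\begin{lemma}
$\A$ is homogeneous.
\end{lemma}

\head{Proof:} Let $K'$ be the class of types with the following properties.
\begin{itemize}
\item There are no labels on level $0$.
\item The labels on level $1$ assign to each $X$-point an $X$-point of level $0$ and an ordinal below $\mu$.
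\item For infinite $\delta\ge\mu$, the labels on level $\bar\delta+1$ describe a partial certificate for $P_\delta$ over $Z$, both computed from the lower levels of the type.
\item There are no $X$-points on the other levels.
\end{itemize}
The relations $E_\delta$ are arbitrary. The class $K'$ is definable over $L_\theta$. Whether a finite function is forbidden depends only on its entries and on the labels of the points of $B$ among them. Therefore $K'$ contains every type which embeds in $\A$, and it is closed under taking closed substructures.

Let $t'\in K'$ extend $t$, and let an embedding of $t$ be given. We add the remaining points of $t'$ one at a time, in order of level, so that all intermediate sets are closed. A new $C$-point only has to realize a membership pattern on finitely many $X$-points, and there are infinitely many choices. For a new $X$-point, some block consists of points with the required labels. Infinitely many of these have the required pattern on the finitely many classes already used. So the embedding extends to $t'$. The case $t=\emptyset$ shows that $K'=K$. \done

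Let $M\models ZF$ be the model given by Theorem \ref{plant}. It has size $\aleph_2+|\theta|$.

\subsection{There is no eee.}

The sequence of the $C_\delta$ need not be definable in $M$, so we use a definable substitute. A {\bf base} at $\kappa$ is a set $I$ of nonempty subsets of ${\cal P}(\kappa)$ such that
\begin{itemize}
\item any two members of the same $i\in I$ are constructible from each other;
\item every subset of $\kappa$ is constructible from finitely many members of $\bigcup I$ and finitely many bounded subsets of $\kappa$.
\end{itemize}

\begin{lemma}\label{base}
In $M$, $C_\delta$ is a base at $\kappa_\delta$. If $C_\delta$ is uncountable and $M\models$ `$I$ is a base at $\kappa_\delta$', then $|I|\ge|C_\delta|$.
\end{lemma}

\head{Proof:} The first assertion follows from Theorem \ref{plant} and (E).

Suppose that $|I|<|C_\delta|$. In $V$, pick $y_i\in i$ for each $i\in I$. Each $y_i$ is constructible from members of finitely many classes, so some class $[g]\in C_\delta$ is used for no $y_i$. By (E), bounded subsets of $\kappa_\delta$ use only classes of lower level. Since $I$ is a base, $g$ lies in the extension of $L_\theta$ by finitely many members of other classes. This contradicts mutual genericity. \done

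\head{Proof of Theorem \ref{main}:} Let $\Psi(\delta)$ be the statement
\begin{quote}
there is $\vec I=\langle I_\xi:\xi<\delta\rangle$ such that each $I_\xi$ is a base at $\kappa_{\bar\xi}$ and $P(\delta,\vec I\,)$ has a certificate over $Z$.
\end{quote}
Its parameters are $\rho$, $\mu$, $Z$ and the partition of $B$. By construction, $M\models\Psi(\delta)$ for all infinite $\delta\geq\mu$.

Suppose that $N$ is an eee of $M$, and let $\delta$ be a new ordinal of $N$. Take $\vec I$ and a certificate witnessing $\Psi(\delta)$ in $N$. The natural numbers of $N$ are standard, so its finite sets are the truly finite ones. Seen from outside, we thus have a real problem with a real certificate over $Z$. As $|Z|\ge\aleph_2$, Lemma \ref{decode} gives a solution $c$.

Put $z=c(*)$. By (P1), $c$ maps $\theta$ into $\theta$, with $c(\eta)\le\eta$. If $\eta\in r_z$, then $B_{z,\eta}$ does not inject into $\mu$, so $c(\eta)\ne0$ by (P3). Now let $\xi\in S$. The set $I_\xi$ has rank below $\theta$, so it belongs to $M$ and is a base there. By Lemma \ref{base} it is uncountable, so $e_\xi\not\subseteq c$ by (P2).

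Hence $(z,c\rs\theta)$ is correct up to $\theta$, contradicting Lemma \ref{obstruction}. \done

\section{The Height Problem for ZF.}

\begin{theorem}\label{failure}
{\rm(a)} For every countable height $\theta$ there is a transitive $M\models ZF$ with $o(M)=\theta$, $|M|=\aleph_2$ and $\E_M=\emptyset$.

{\rm(b)} If ZF is consistent, there is $M\models ZF$ with $cof(M)=\omega$, $|M|=\aleph_2$ and $\E_M=\emptyset$.
\end{theorem}

\head{Proof:} Part (a) follows from Lemma \ref{fertile}(a) and Theorem \ref{main}.

For (b), take $\mu=0$ and $B=\emptyset$. Let $T$ consist of ZF, in the language $\{\in\}$, together with the following statements about constants $\rho,Z$ and some new function symbols:
\begin{itemize}
\item $\Psi(\delta)$ holds for all infinite $\delta$;
\item $k\mapsto\xi_k$ maps $\omega+1$ cofinally into the ordinals, and $e_{\xi_k}=\{(\omega,k)\}$;
\item the universe is in bijection with $Z$, and $Z$ injects into every base at every $\kappa_{\bar\xi_k}$;
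\item a map from $\omega$ into $Z$ has a range $J$ which is included in no finite set.
\end{itemize}

For each finite $T_0\subseteq T$, ZFC proves that $T_0$ has a transitive model of size $\beth_\omega$. Indeed, as usual in forcing arguments, each property of $M$ was proved from finitely many axioms of $L_\theta$. Reflection and condensation in $L$ give an ordinal $\theta$ of cofinality $\omega$, strictly between $\beth_\omega$ and its successor in $L$, such that $L_\theta$ satisfies the axioms needed. Use Lemma \ref{fertile}(b), and carry out Case 1 with $\chi=|Z|=\beth_\omega$. The construction is otherwise unchanged, and Lemma \ref{base} supplies the injections.

We now use Vaught's theorem for cardinals far apart, in the form given by its proof with indiscernibles [ChKe 90, \S7.2]. For a finite language with a distinguished unary predicate, there is a recursive set $\Sigma$ of sentences in a larger language such that ZFC proves: a theory has a model of size $\beth_\omega$ in which the predicate is countably infinite if and only if the theory is consistent with $\Sigma$.

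Apply this to the predicate `$x\in\omega$'. Then ZFC proves the consistency of each $T_0\cup\Sigma$. Since ZFC is consistent and verifies every actual inconsistency, $T\cup\Sigma$ is consistent. By Vaught's theorem and L\"owenheim--Skolem, $T$ has a model $M$ of size $\aleph_2$ in which $\omega^M$ is countable. Clearly $cof(M)=\omega$ and $|Z|=\aleph_2$.

Suppose that the $\in$-reduct of $M$ has an eee $N$, and take witnesses to $\Psi(\delta)$ for a new $\delta$. The values of $F$ are now subsets of $Z$ which are finite in the sense of $M$. Such sets are countable, and finitely many of them never cover $J$. So the proof of Lemma \ref{decode} works with this $J$, reading `almost all' as `outside an $M$-finite set'. It gives a function $c$ which includes no truly finite forbidden function. Let $k=c(\omega)$. By (P1) and (P2), $c$ injects the uncountable set $\{\xi_k\}\times I_{\xi_k}$ into $\omega^M$, a contradiction. \done

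\begin{theorem}\label{sharp}
Suppose that $0^\sharp$ exists, and let $\theta$ be a height. Every transitive model of ZF of height $\theta$ has an eee if and only if $\theta$ is a weakly compact cardinal.
\end{theorem}

\head{Proof:} One direction is Lemma \ref{fertile}(c) with Theorem \ref{main}. The other is the observation of [Vi 96]: by Theorem \ref{ks}, $(V_\theta,\in,M)$ has an eee, and the interpretation of $M$ in it is an eee of $M$. \done

At the other extreme the answer is different.

\begin{proposition}
Assume $V=L$, and let $\theta$ be a height. Every transitive model of ZF of height $\theta$ has an eee if and only if $\theta$ is a cardinal and $\E_{L_\theta}\neq\emptyset$.
\end{proposition}

\head{Proof:} If $\theta$ is not a cardinal, use Lemma \ref{fertile}(b) and Theorem \ref{main}. If it is, then $V_\theta=L_\theta$ is the only transitive model of ZF of height $\theta$. \done

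At the least height we can dispense with elementarity.

\begin{proposition}
If ZF has a transitive model, then it has a transitive model of countable height with no proper rank extension to a model of ZF.
\end{proposition}

\head{Proof:} Let $\theta$ be the least height, let $M$ be as in Theorem \ref{main}, and suppose that $N\models ZF$ is a proper rank extension of $M$. By condensation, $M$ and $N$ agree about the $\kappa_\delta$, $\delta<\theta$, and about which sets are bases at them. So $N\models\Psi(\delta)$ for all infinite $\delta<\theta$, while the proof of Theorem \ref{main} shows that $\Psi$ fails at every new ordinal.

Hence $N$ has a least new ordinal, and so it contains $L_\theta$ and the theory of $L_\theta$. This real belongs to $M$, and therefore to $L_\theta$ by Theorem \ref{plant} and (E). But every element of the minimal model $L_\theta$ is definable in it. This contradicts Tarski's theorem. \done

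It remains to see how much choice Theorem \ref{km} needs.

\begin{problem}
Does every model of ZF + Dependent Choice of countable cofinality have an eee?
\end{problem}

\bigskip\noindent{\bf References.}
\begin{description}
\item[(Ch 25)] {\sc Chen, J.} {\it Characterizing fragments of Collection in set theory by model-theoretic properties}, arXiv:2504.16901.
\item[(ChKe 90)] {\sc Chang, C.C., Keisler, H.J.} {\it Model Theory}, 3rd ed., North-Holland, 1990.
\item[(En 84)] {\sc Enayat, A.} {\it On certain elementary extensions of models of set theory}, Trans. Amer. Math. Soc. 283 (1984), 705--715.
\item[(En 24)] {\sc Enayat, A.} {\it Models of set theory: extensions and dead-ends}, arXiv:2406.14790.
\item[(En 26)] {\sc Enayat, A.} {\it What David teaches Goliath: an inevitable extension of ZFC}, arXiv:2610.19283.
\item[(Fr 75)] {\sc Friedman, H.} {\it Large models of countable height}, Trans. Amer. Math. Soc. 201 (1975), 227--239.
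\item[(Fr 00)] {\sc Friedman, S.D.} {\it Fine Structure and Class Forcing}, de Gruyter, 2000.
\item[(Jec 73)] {\sc Jech, T.} {\it The Axiom of Choice}, North-Holland, 1973.
\item[(Jen 72)] {\sc Jensen, R.B.} {\it The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.
\item[(Kar 20)] {\sc Karagila, A.} {\it The Morris model}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1811.10977.
\item[(Kau 83)] {\sc Kaufmann, M.} {\it Blunt and topless end extensions of models of set theory}, J. Symbolic Logic 48 (1983), 1053--1073.
\item[(KeMo 68)] {\sc Keisler, H.J., Morley, M.} {\it Elementary extensions of models of set theory}, Israel J. Math. 6 (1968), 49--65.
\item[(KeSi 70)] {\sc Keisler, H.J., Silver, J.} {\it End extensions of models of set theory}, Proc. Sympos. Pure Math. 13, Part I, 177--187.
\item[(Ku 51)] {\sc Kuratowski, K.} {\it Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.
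\item[(LaSh 93)] {\sc Laskowski, M.C., Shelah, S.} {\it On the existence of atomic models}, J. Symbolic Logic 58 (1993), 1189--1194.
\item[(Vi 96)] {\sc Villaveces, A.} {\it Heights of models of ZFC and the existence of end elementary extensions}, arXiv preprint, November 1996.
\end{description}
\end{document}
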